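\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\rest}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ess}{ess}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\numberwithin{equation}{section}

\begin{document}

\title{Ideal equal Baire classes cannot be classified}
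\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We embed every analytic quasi-order into the inclusion order of the families of $(\I,\J)$-equal limits of continuous functions, where $\I$ is Borel and $\J=\fin\otimes\emptyset$. For any $1\leq\alpha<\omega_1$ this can be done strictly between the equal Baire class $\alpha$ and the Baire class $\alpha$. For $\alpha=2$ ideals of class $\Sigma^0_4$ suffice, whereas $\Pi^0_4$ ideals produce only two families. This solves the classification problem of Kwela and Staniszewski in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Kat\v{e}tov (see \cite{Kat}) proposed to classify discontinuous functions by the filters along which they are limits of continuous functions. For pointwise convergence the outcome is simple. Laczkovich and Rec{\l}aw (see \cite{LR}) and Debs and Saint Raymond (see \cite{DSR}) determined the Borel ideals for which all such limits are of the first Baire class. The latter two authors also proved that, on the Cantor space, the limits along any analytic ideal form one of the classical Borel classes of functions. This class depends on a single countable ordinal, the separation rank of the ideal.

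Equal convergence is due to Cs\'asz\'ar and Laczkovich (see \cite{CL}). Its ideal versions were studied by Filip\'ow and Szuca (see \cite{FSz}) and by Das, Dutta and Pal (see \cite{DDP}). They are the cases $\J=\fin$ and $\J=\I$ of $(\I,\J)$-equal convergence. Kwela and Staniszewski (see \cite{KS}) set out to determine the family $(\I,\J)(C(X))$ of $(\I,\J)$-equal limits of continuous functions for all coanalytic $\I$. They divided the pairs of ideals into three c-types. To the first two they assigned the first equal Baire class $B^e_1(X)$ and the first Baire class $B_1(X)$. For the third one they asked for a characterization, suggesting the higher classes $B^e_\alpha(X)$ and $B_\alpha(X)$ as candidates (\cite[Problem 1]{KS}).

In this paper we show that there is no classification of this kind. Let $\J=\fin\otimes\emptyset$ and $1\leq\alpha<\omega_1$. Given any analytic quasi-order $\preceq$ on $2^\omega$, we construct a Borel family of ideals $(\I_x)_{x\in2^\omega}$ such that
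$$x\preceq x'\ \Longleftrightarrow\ (\I_x,\J)(C(X))\subset(\I_{x'},\J)(C(X))$$
for every uncountable Polish space $X$, and all these families lie strictly between $B^e_\alpha(X)$ and $B_\alpha(X)$ (Theorem \ref{main}). Analytic quasi-orders embed also into the families $(\I,\I)(C(X))$ (Theorem \ref{single}). Hence, in contrast with the theorem of Debs and Saint Raymond, ideal equal Baire classes of Borel ideals are not linearly ordered, and they cannot be classified in a Borel way by countable structures or by orbits of Polish group actions. We also find the exact Borel class at which this begins: non-orthogonal pairs with $\I\in\Pi^0_4$ give two families, while $\Sigma^0_4$ ideals already realize all analytic quasi-orders (cf. Corollary \ref{cor}).

For $\alpha\geq2$ our pairs are of the third c-type, which answers the question from \cite{KS}. For $\alpha=1$ they are of the second c-type, so the description of that type in \cite{KS} is incorrect. We locate the error at the end of the paper.

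The proof has two independent parts. First, to a Borel function $f$ we attach Borel ideals for which every limit of continuous functions is, on each of countably many pieces, computable from finitely many values of $f$. The precision needed for these values does not depend on the point of the piece. Second, we use permutation patterns to find continuum many functions none of which is computable in this way from the others.

Section \ref{prel} fixes the notation. Section \ref{basic} contains some general observations and the case of $\Pi^0_4$ ideals. The functions are built in Section \ref{patterns} and the ideals in Section \ref{ideals}. In Section \ref{final} we combine the two constructions and state the main theorems.

\section{Preliminaries}
\label{prel}

Our reference for descriptive set theory is \cite{Ke}. A natural number is identified with the set of its predecessors. Results of \cite{KS} are numbered as in the arXiv version.

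\subsection{Ideals}

An \emph{ideal} on a countably infinite set $I$ is a family of subsets of $I$ which contains the finite sets and is closed under subsets and finite unions. It is \emph{proper} if it does not contain $I$. Topological notions refer to $\mathcal{P}(I)=2^I$. Two ideals on $I$ are \emph{orthogonal} if $I$ is the union of a member of one and a member of the other.

By $\fin$ we denote the ideal of finite sets. On $\omega^2$ we consider the ideals $\fin\otimes\emptyset$, $\emptyset\otimes\fin$ and $\fin\otimes\fin$. They consist, respectively, of the sets with almost all vertical sections empty, with all vertical sections finite, and with almost all vertical sections finite. If $\I$ and $\I'$ are ideals on $I$ and $I'$, then $\I\oplus\I'$ consists of those subsets of the disjoint sum of $I$ and $I'$ whose two parts belong to $\I$ and $\I'$.

\begin{theorem}[Debs and Saint Raymond, {\cite[Theorem 9.1]{DSR}}]
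\label{dsr}
Every proper $\Pi^0_4$ ideal $\I$ on $I$ is contained in an $F_\sigma$ set disjoint from the dual filter $\{I\setminus M:\ M\in\I\}$.
\end{theorem}

\subsection{Ideal convergence}

Let $\I,\J$ be ideals on $I$. Positive reals $(\varepsilon_i)_{i\in I}$ are \emph{$\J$-convergent to $0$} if $\{i:\ \varepsilon_i\geq\delta\}\in\J$ for each $\delta>0$. A function $g\colon X\to\R$ is an \emph{$(\I,\J)$-equal limit} of $(g_i)_{i\in I}$ if for some such sequence all the \emph{error sets}
$$W(y)=\{i\in I:\ |g_i(y)-g(y)|\geq\varepsilon_i\},\qquad y\in X,$$
belong to $\I$. The family of $(\I,\J)$-equal limits of continuous functions on $X$ is denoted by $(\I,\J)(C(X))$.

\subsection{Real functions}

Put $B_0(X)=B^e_0(X)=C(X)$. The class $B_\alpha(X)$ consists of pointwise limits of sequences from $\bigcup_{\beta<\alpha}B_\beta(X)$, and $B^e_\alpha(X)$ consists of $(\fin,\fin)$-equal limits of sequences from $\bigcup_{\beta<\alpha}B^e_\beta(X)$. For Polish $X$, the members of $B_\alpha(X)$ are the $\Sigma^0_{\alpha+1}$-measurable functions, and $B^e_\alpha(X)\subset B_\alpha(X)\subset B^e_{\alpha+1}(X)$ (see \cite{CL}, \cite{CL2} and \cite{Ke}).

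Functions into $2^\omega$ are treated as real functions, by identifying $v\in2^\omega$ with $\sum_n2v(n)3^{-n-1}$. Thus $v(n)\neq v'(n)$ implies $|v-v'|\geq3^{-n-1}$, and $v\rest k=v'\rest k$ implies $|v-v'|\leq3^{-k}$.

We need a well-known form of the Montgomery--Novikov theorem.

\begin{fact}
\label{cat}
Let $\pi\colon Y\to X$ be a continuous open surjection between Polish spaces. For $S\subset Y$ let $S^*$ be the set of $x\in X$ such that $S$ is non-meager in $\pi^{-1}[\{x\}]$. If $S\in\Sigma^0_\xi(Y)$, then $S^*\in\Sigma^0_\xi(X)$.
\end{fact}

\begin{proof}
For open $S$ we have $S^*=\pi[S]$. The operation commutes with countable unions. For Borel $S$ we have $S^*=\bigcup_V(\pi[V]\setminus(V\setminus S)^*)$, where $V$ runs over a countable base of $Y$. Now use induction on $\xi$.
\end{proof}

\section{Basic properties of ideal equal convergence}
\label{basic}

Throughout this section $X$ is a Polish space.

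\begin{lemma}
\label{easy}
Let $\I,\J$ be ideals on $I$ and let $\I',\J'$ be ideals on $I'$.
\begin{enumerate}
\item Suppose that preimages under $\Theta\colon I'\to I$ of members of $\I$ and $\J$ belong to $\I'$ and $\J'$, respectively. Then $(\I,\J)(C(X))\subset(\I',\J')(C(X))$. In particular, $(\I,\J)(C(X))$ is monotone in both ideals and contains $B^e_1(X)$.
\item $(\I\oplus\I',\J\oplus\J')(C(X))=(\I,\J)(C(X))\cap(\I',\J')(C(X))$.
\item Let $K\subset X$ be closed and non-empty. A function belongs to $(\I,\J)(C(K))$ if and only if its extension by zero belongs to $(\I,\J)(C(X))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) use the sequences $(g_{\Theta(i)})$ and $(\varepsilon_{\Theta(i)})$. Part (2) is immediate from the definition (cf. \cite[Lemma 3.7]{KS}). In (3) one direction follows by restriction. For the other, assume that $I=\omega$, extend each $g_n$ continuously to $X$ and multiply it by $\max\{0,1-n\operatorname{dist}(y,K)\}$.
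\end{proof}

We say that $(\varepsilon_n)$ \emph{vanishes on} $N$ if $\{n\in N:\ \varepsilon_n\geq\delta\}$ is finite for each $\delta>0$. The next proposition shows that the dichotomy proposed in \cite{KS} for the first two c-types is correct for $\Pi^0_4$ ideals. Its upper estimates are versions of \cite[Propositions 5.6 and 5.10]{KS}.

\begin{proposition}
\label{two}
Let $\I,\J$ be non-orthogonal ideals on $\omega$, with $\I\in\Pi^0_4$. If some sequence of positive reals $\J$-convergent to $0$ vanishes only on members of $\I$, then $(\I,\J)(C(X))=B_1(X)$. Otherwise $(\I,\J)(C(X))=B^e_1(X)$.
\end{proposition}

\begin{proof}
For $N\notin\I$, Theorem \ref{dsr} gives compact sets $K^N_m\subset\mathcal{P}(N)$, $m\in\omega$, which cover $\I\cap\mathcal{P}(N)$ and contain no $M$ with $N\setminus M\in\I$. Closing them under subsets preserves these properties. Then $M\notin K^N_m$ if and only if some finite subset of $M$ is not in $K^N_m$.

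Let $(g_n)$ and $(\varepsilon_n)$ witness $g\in(\I,\J)(C(X))$. Fix $c\in\R$ and $\delta>0$. By non-orthogonality, $N=\{n:\ \varepsilon_n<\delta\}\notin\I$. The $F_\sigma$ set
$$\bigcup_m\left\{y:\ \{n\in N:\ g_n(y)>c-\delta\}\in K^N_m\right\}$$
lies between $\{g\leq c-2\delta\}$ and $\{g<c\}$. Hence $\{g<c\}$ is $F_\sigma$. The same applies to $-g$, so $g\in B_1(X)$.

Suppose that some $(\varepsilon_n)$ is $\J$-convergent to $0$ and vanishes only on members of $\I$. If $g_n\to g$ pointwise, then $(\varepsilon_n)$ vanishes on each error set. Therefore $B_1(X)\subset(\I,\J)(C(X))$.

In the remaining case let again $(g_n)$ and $(\varepsilon_n)$ witness $g\in(\I,\J)(C(X))$, and take $N\notin\I$ on which $(\varepsilon_n)$ vanishes. The set $\{n\in N:\ |g_n(y)-v|>\varepsilon_n\}$ is in $\I$ if $v=g(y)$, and its complement in $N$ is in $\I$ if $v\neq g(y)$. So it belongs to $\bigcup_mK^N_m$ exactly when $v=g(y)$. Thus the graph of $g$ is an increasing union of closed sets $\Gamma_m\subset X\times[-m,m]$. Each $\Gamma_m$ is the graph of a continuous function with closed domain. Continuous extensions of these functions are eventually equal to $g$ at every point, so $g\in B^e_1(X)$.
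\end{proof}

In particular, the sequence $\varepsilon_{(k,m)}=2^{-k}$ shows that
\begin{equation}
\label{B1}
(\emptyset\otimes\fin,\fin\otimes\emptyset)(C(X))=B_1(X).
\end{equation}

\section{Functions determined by permutation patterns}
\label{patterns}

In this section we construct a large independent family of functions of the first Baire class. Then we prepare a tool which moves it to higher classes.

\subsection{Permutations}

By a \emph{permutation} we mean a finite subset of the plane in which no two points share a coordinate, considered up to isomorphism of the two coordinate orders. We call the first coordinate \emph{time} and the second one \emph{height}. A set \emph{avoids} a permutation if it contains no copy of it.

An \emph{inflation} of $\pi$ is obtained by replacing each point of $\pi$ with a small copy of some permutation, called a \emph{block}. We write $\pi[\sigma]$ if all blocks are copies of $\sigma$. An \emph{interval} is a set of points consecutive in both orders. A permutation is \emph{simple} if it has no proper interval with more than one point. We use two standard observations (cf. \cite{JV} and \cite[Proposition 3.18]{V}).

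\begin{fact}
\label{perm}
The following hold.
\begin{enumerate}
\item A simple permutation contained in an inflation of $\pi$ is contained in $\pi$ or in one of the blocks.
\item If the points of $\pi_1[\pi_2[\ldots[\pi_r]\ldots]]$ are colored with $1,\ldots,r$, then for some $i$ there is a copy of $\pi_i$ of color $i$.
\end{enumerate}
\end{fact}

\begin{proof}
In (1), each block meets the copy in an interval of that copy. In (2), either every block of the outer inflation has a point of color $1$, or some block uses only the colors $2,\ldots,r$ and induction applies.
\end{proof}

The next antichain is a variant of the usual ones built from increasing oscillations (cf. \cite{V}).

\begin{lemma}
\label{anti}
There are simple permutations $\tau_j$, $j\in\omega$, each with more than three points, such that $\tau_i$ avoids $\tau_j$ whenever $i\neq j$.
\end{lemma}

\begin{proof}
Put $n=j+6$. Let $\tau_j$ consist of the points $v_i=(3i+2(-1)^i,3i-2(-1)^i)$ for $1\leq i\leq n$, and $w_i=(3i,3i)$ for $i\in\{3,n-2\}$. Join two points if the earlier one is higher. The resulting graph is the path $v_1,\ldots,v_n$ with the leaves $w_3$ and $w_{n-2}$ attached to $v_3$ and $v_{n-2}$. This tree has exactly two vertices of degree three, at distance $j+1$. So none of these trees embeds into another.

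Let $S$ be a proper interval of $\tau_j$ with $|S|\geq2$. Each vertex outside $S$ is joined to all or to none of the points of $S$. By connectedness some such vertex is joined to all of them. As there are no cycles, $S$ consists of leaves attached to that vertex. But no two leaves of our tree have a common neighbour.
\end{proof}

Let $\gamma_j$ be obtained from $\tau_j$ by adding two \emph{outer} points above it, one earlier and one later than all points of $\tau_j$, the earlier one being the higher of the two. Thus $\gamma_j$ is an inflation of a three-point permutation.

\subsection{Enumerations}

Let $\E\subset\mathcal{P}(\omega^2)$ be the compact set of all partial injections from $\omega$ to $\omega$. For $y\subset\omega^2$ let
$$\rho(y)=\{n:\ \exists_t\ (t,n)\in y\}\in\mathcal{P}(\omega)=2^\omega.$$
We think of $y\in\E$ as enumerating $n$ at time $t$ when $(t,n)\in y$. For $z\in2^\omega$ put $J_z=\{2m+z(m):\ m\in\omega\}$ and
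$$\E_z=\{y\in\E:\ y\text{ avoids }\gamma_j\text{ for all }j\in J_z\}.$$
The relation $y\in\E_z$ is closed in $(z,y)$, and $J_{z'}\setminus J_z\neq\emptyset$ for $z'\neq z$.

\begin{definition}
A set $Y\subset\E_z$ is \emph{$z$-tame} if there are $r\in\omega$, numbers $j_1,\ldots,j_r\notin J_z$, continuous maps $x_1,\ldots,x_r\colon Y\to\E$ and a function $u\colon\omega\to\omega$ such that:
\begin{itemize}
\item[(a)] $x_i(y)$ avoids $\gamma_{j_i}$ for all $i$ and $y\in Y$;
\item[(b)] for all $y\in Y$ and $n\in\omega$ there is a neighbourhood $V$ of $y$ in $Y$ such that, if $y'\in V$ and $\rho(x_i(y'))\rest u(n)=\rho(x_i(y))\rest u(n)$ for all $i$, then $\rho(y')(n)=\rho(y)(n)$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{tame}
The space $\E_z$ is not a countable union of $z$-tame sets.
\end{proposition}

\begin{proof}
For $l\in\omega$ and $s\in\E_z$ with $s\subset l\times l$ define the \emph{box}
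$$N(s,l)=\{y\in\E_z:\ s\subset y\subset s\cup(\omega\setminus l)^2\}.$$
Boxes are compact and non-empty. Suppose that countably many $z$-tame sets cover $\E_z$. Then one of them, say $Y$, meets every box contained in some fixed box $N(s,l)$. Indeed, otherwise we could build a decreasing sequence of boxes with empty intersection. Take $r$, $j_i$, $x_i$ and $u$ witnessing that $Y$ is $z$-tame. We may assume that $r\geq1$ and that $u$ is increasing.

We will enumerate numbers in an order which forces some $x_i$ to produce a copy of $\gamma_{j_i}$.

{\bf The order of enumeration. }Let $\sigma=\gamma_{j_1}[\gamma_{j_2}[\ldots[\gamma_{j_r}]\ldots]]$. Let $L$ be its size and let $\sigma(1),\ldots,\sigma(L)\in\{1,\ldots,L\}$ be its heights, listed in order of time. Put $b_0=0$ and choose successive intervals $H_1<\ldots<H_L$ of $\omega\setminus l$ and numbers $b_1,\ldots,b_L$ so that
$$|H_c|=rb_{c-1}+1,\qquad b_c=u(\max H_c).$$
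Let $n_1,\ldots,n_R$ list first $H_{\sigma(1)}$, then $H_{\sigma(2)}$, and so on, each increasingly. The permutation $\{(e,n_e):\ 1\leq e\leq R\}$ is an inflation of $\sigma$ with increasing blocks. By Fact \ref{perm}(1) and Lemma \ref{anti}, it avoids $\tau_j$ for all $j\in J_z$.

{\bf The construction. }We choose boxes $N(s_e,l_e)\subset N(s,l)$ and points $y_e\in Y\cap N(s_e,l_e)$ for $e\leq R$. Start with $s_0=s$, any $l_0>\max H_L$ and any $y_0\in Y\cap N(s_0,l_0)$. We write
$$\xi_{i,e}=x_i(y_e)\cap(\omega\times b_L).$$
These sets are finite, since $x_i(y_e)$ is an injection.

Given $y_{e-1}$, take $t_e$ with $\xi_{i,e-1}\subset t_e\times b_L$ for all $i$. Then take $m\geq l_{e-1}$ so large that each $y'\in Y$ which agrees with $y_{e-1}$ on $m\times m$ has the following two properties. It lies in the neighbourhood given by (b) for $y_{e-1}$ and $n_e$, and it satisfies $x_i(y')\cap(t_e\times b_L)=\xi_{i,e-1}$ for all $i$. Put
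$$A_e=(y_{e-1}\cap(m\times m))\setminus s_{e-1},\qquad s_e=s_{e-1}\cup A_e\cup\{(m,n_e)\},\qquad l_e=m+1.$$
Thus $s_e$ consists of $s$, the sets $A_c\subset[l_{c-1},l_c-1)^2$ and the \emph{main points} $(l_c-1,n_c)$, for $1\leq c\leq e$. The main points have heights in $[l,l_0)$. In particular, $s_e\in\E$.

We check that $s_e\in\E_z$. Suppose that it contains a copy of $\gamma_j$ with $j\in J_z$. The points of $s$ are earlier and lower than all other points of $s_e$, and the first point of the copy is its highest one. So, if the copy met $s$, it would be contained in $s$, which is impossible. Since the main points avoid $\tau_j$, some non-outer point of the copy lies in $\bigcup_cA_c$. The outer points are higher, so they lie in this union too. As the earlier of them is the higher one, they belong to the same $A_c$. But then the whole copy is contained in $A_c\subset y_{c-1}$, which contradicts $y_{c-1}\in\E_z$.

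Therefore $N(s_e,l_e)$ is a box contained in $N(s,l)$, and we can pick $y_e\in Y\cap N(s_e,l_e)$. Note that $y_e$ agrees with $y_{e-1}$ on $m\times m$.

{\bf The contradiction. }For $1\leq e\leq R$ we have $n_e\in\rho(y_e)\setminus\rho(y_{e-1})$, and $\xi_{i,e-1}=\xi_{i,e}\cap(t_e\times\omega)$ for all $i$. By (b), there are an index $i(e)$ and a point
$$(t'_e,h_e)\in\xi_{i(e),e}\setminus\xi_{i(e),e-1}\quad\text{with}\quad h_e<u(n_e).$$
This point belongs to $x_{i(e)}(y_R)$. Moreover, $t'_e<t_{e+1}\leq t'_{e+1}$ for $e<R$. Since each $x_i(y_R)$ is an injection, the pairs $(i(e),h_e)$ are pairwise distinct.

Fix $1\leq c\leq L$. At most $rb_{c-1}$ indices $e$ satisfy $h_e<b_{c-1}$. Hence there is $e$ with $n_e\in H_c$ and $b_{c-1}\leq h_e<b_c$. Choose one such $e$ for each $c$. The chosen points $(t'_e,h_e)$ form a copy of $\sigma$. Color them by $i(e)$. By Fact \ref{perm}(2), some $x_i(y_R)$ contains a copy of $\gamma_{j_i}$. This contradicts (a).
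\end{proof}

\subsection{Passing to higher classes}

The following lemma is a topological form of the jump inversion theorems of Friedberg and MacIntyre (see \cite{Fr} and \cite{Mac}), and we prove it by their method.

\begin{lemma}
\label{inv}
For each $1\leq\alpha<\omega_1$ there is a $\Sigma^0_\alpha$-measurable $\Phi\colon2^\omega\to2^\omega$ with the following property. For every sequence $(S_m)$ of $\Sigma^0_\alpha$ subsets of $2^\omega$ there is a continuous $\iota\colon2^\omega\to2^\omega$ such that $\Phi\circ\iota$ is the identity and all $\iota^{-1}[S_m]$ are open.
\end{lemma}

\begin{proof}
For $\alpha=1$ take the identity. Let $\alpha\geq2$. We define $\Phi$ on $2^\omega\times2^\omega$, which is homeomorphic to $2^\omega$.

Let $U\subset2^\omega\times(\omega\times2^\omega\times2^\omega)$ be a universal $\Sigma^0_\alpha$ set and put $V_m=\{(p,a):\ (p,m,p,a)\in U\}$. For every sequence $(S_m)$ of $\Sigma^0_\alpha$ subsets of $2^\omega\times2^\omega$ there is $p$ such that the sections $(S_m)_p$ and $(V_m)_p$ are equal for all $m$.

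Give clopen sets rank $0$, and any other Borel set the least $\xi$ for which it is $\Pi^0_\xi$. Choose a family $\{C_n:\ n\in\omega\}$ of sets of rank less than $\alpha$ such that each $V_m$ is a union of its members, and the complement of each $C_n$ is a union of members $C_{n,m}$, $m\in\omega$. We require that $C_{n,m}$ has smaller rank than $C_n$, unless $C_n$ is clopen.

For $s\in2^{<\omega}$ write $s\Vdash_pC$ if $C_p$ is comeager in the set of extensions of $s$. By Fact \ref{cat}, $\{p:\ s\Vdash_pC_n\}$ is $\Delta^0_\alpha$. Say that $s$ \emph{decides $n$ at $p$} if $s\Vdash_pC_n$ or $s\Vdash_pC_{n,m}$ for some $m$. By the Baire property, each $s$ has an extension $e(p,n,s)$ deciding $n$ at $p$. We choose it by searching for the first suitable pair consisting of an extension and a number $m$. Then $p\mapsto e(p,n,s)$ has $\Delta^0_\alpha$ fibers.

If every $n$ is decided at $p$ by an initial segment of $a$, then for all $n$ we have
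\begin{equation}
\label{truth}
(p,a)\in C_n\ \Longleftrightarrow\ \exists_k\ a\rest k\Vdash_pC_n.
\end{equation}
This is clear for clopen sets. In general it follows by induction on the rank, because two comparable sequences cannot force the disjoint sets $C_n$ and $C_{n,m}$.

Given $(p,a)$, put $s_0=\emptyset$ and define recursively
$$\Phi(p,a)(n)=a(|e(p,n,s_n)|),\qquad s_{n+1}=e(p,n,s_n)^\frown\Phi(p,a)(n).$$
Each digit of $\Phi(p,a)$ is determined by finitely many values of $e(p,\cdot,\cdot)$ and finitely many digits of $a$. Hence $\Phi$ is $\Sigma^0_\alpha$-measurable.

Given $(S_m)$, take $p$ as above. For $y\in2^\omega$ let $s_0=\emptyset$, $s_{n+1}=e(p,n,s_n)^\frown y(n)$ and $\iota(y)=(p,\bigcup_ns_n)$. Then $\iota$ is continuous and $\Phi(\iota(y))=y$. By (\ref{truth}), each $\iota^{-1}[C_n]$ is open. Hence so is $\iota^{-1}[S_m]=\iota^{-1}[V_m]$.
\end{proof}

\section{Ideals determined by a function}
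\label{ideals}

In this section $Z$ is an infinite compact metrizable space, and $\mathcal{B}$ is a countable base of $Z$ which contains $\emptyset$ and is closed under finite unions. We also fix $f\colon Z\to2^\omega$ and write $f_k(a)=f(a)\rest k$.

We start from an idea which goes back to Kat\v{e}tov (see \cite{Kat}): use all finite guesses about $f$ as indices, and declare small the set of guesses which are wrong at a given point. To obtain Borel ideals, we close this notion of smallness under passing to roots of $\Delta$-systems.

\subsection{Conditions and roots}

For $1\leq k<\omega$ let $\Omega_k$ be the countably infinite set of all families $d=(d_v)_{v\in2^k}$ of members of $\mathcal{B}$ with pairwise disjoint closures. Let $\Omega=\bigcup_k\Omega_k$ and let $\J_\Omega$ be the ideal generated by the sets $\Omega_k$. It is isomorphic to $\fin\otimes\emptyset$.

For $1\leq k\leq\omega$, a \emph{$k$-condition} is a finite partial function from $Z$ to $2^k$. The number $k$ is a part of the data, and extensions of $k$-conditions are always $k$-conditions. For finite $k$ put
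$$[p]=\{d\in\Omega_k:\ a\in d_{p(a)}\text{ for all }a\in\dom p\}.$$
This set is non-empty. For an $\omega$-condition $p$ let $[p]$ be the union of the sets $[p_k]$, where $p_k(a)=p(a)\rest k$. We say that $p$ \emph{misses} $M\subset\Omega$ if $[p]\cap M=\emptyset$.

Since the sets $d_v$ are open, the relation ``no $d\in M\cap\Omega_k$ satisfies $a_i\in d_{v_i}$ for all $i\leq m$'' is closed in $(M,a_1,v_1,\ldots,a_m,v_m)$. So is the corresponding relation for $k=\omega$. Distinctness of the points $a_i$ is an open requirement. It follows that
\begin{equation}
\label{ksigma}
\text{the relation ``$\{(a_i,v_i):\ i\leq m\}$ is a condition missing $M$'' is $\sigma$-compact.}
\end{equation}

\begin{definition}
A condition $p$ is an \emph{$r$-root} of $M\subset\Omega$ if for each finite $T\subset Z\setminus\dom p$ there is a condition $q\supset p$ which misses $M$ and satisfies $|q|\leq r$ and $T\cap\dom q=\emptyset$. It is a \emph{root} of $M$ if it is an $r$-root for some $r\in\omega$.
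\end{definition}

Note that a condition of size at most $r$ which misses $M$ is an $r$-root of $M$.

\begin{lemma}
\label{roots}
Let a $k$-condition $p$ be an $r$-root of $M$.
\begin{enumerate}
\item Every condition $p'\supset p$ is an $(r+|p'|)$-root of $M$.
\item If $p$ is an $r'$-root of $M'$, then it is an $(r+r')$-root of $M\cup M'$.
\item If $k<\omega$ and $\Omega_k\subset M\cup M'$, then no extension of $p$ misses $M'$.
\end{enumerate}
Moreover, for fixed $k\leq\omega$, $m$ and $r$, the relation ``$\{(a_i,v_i):\ i\leq m\}$ is an $r$-root of $M$'' is $\Pi^0_3$.
\end{lemma}

\begin{proof}
For (1), choose $q\supset p$ whose domain also omits $\dom p'\setminus\dom p$, and use $q\cup p'$. For (2), choose $q$ for $M$, then $q'$ for $M'$ whose domain also omits $\dom q\setminus\dom p$, and use $q\cup q'$. In (3), an extension of $p$ missing $M'$ would be a root of $M\cup M'$ by (1) and (2). But no $k$-condition misses $\Omega_k$.

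Finally, $p$ is an $r$-root of $M$ if and only if for every $N$ there are conditions $q_1,\ldots,q_N\supset p$ of size at most $r$ which miss $M$ and have the sets $\dom q_i\setminus\dom p$ pairwise disjoint (possibly empty). For fixed $N$ this relation is $\sigma$-compact by (\ref{ksigma}).
\end{proof}

\begin{definition}
Let $D\subset Z$. A set $M\subset\Omega$ belongs to:
\begin{itemize}
\item $\K(D)$, if $f\rest F$ is a root of $M$ for some finite $F\subset D$;
\item $\I(D)$, if there are a finite $F\subset D$ and $r\in\omega$ such that $f_k\rest F$ is an $r$-root of $M$ for all $1\leq k<\omega$;
\item $\LL(D)$, if there are a finite $F\subset D$ and $r\in\omega$ such that $f_k\rest F$ is an $r$-root of $M$ for all sufficiently large $k<\omega$.
\end{itemize}
\end{definition}

By Lemma \ref{roots}, these families are closed under finite unions, and they are clearly closed under subsets. Given $d\in\Omega_k$ and $a\in Z$, there is $v\in2^\omega$ with $a\notin d_{v\rest k}$. So the empty $\omega$-condition is a $1$-root of $\{d\}$. Therefore
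$$\K(D)\subset\I(D)\subset\LL(D)$$
are ideals. The ideal $\LL(D)$ is proper and contains $\J_\Omega$, so none of the three is orthogonal to $\J_\Omega$.

Call $d\in\Omega_k$ \emph{correct at} $a$ if $a\in d_{f_k(a)}$. For finite $F\subset D$, the set of indices which are incorrect at some point of $F$ is missed by $f\rest F$. Hence it belongs to $\K(D)$.

\begin{lemma}
\label{call}
If $X$ is Polish and $\theta\colon X\to D$ is continuous, then $f\circ\theta$ belongs to $(\K(D),\J_\Omega)(C(X))$.
\end{lemma}

\begin{proof}
For $d\in\Omega_k$ let $\varepsilon_d=2\cdot3^{-k}$ and choose $g_d\in C(X)$ equal to $v^\frown0^\omega$ on $\theta^{-1}[d_v]$ for each $v\in2^k$. If $d$ is correct at $\theta(y)$, then $|g_d(y)-f(\theta(y))|<\varepsilon_d$.
\end{proof}

The next lemma says that the points which matter in a root of $M$ can be read off from $M$.

\begin{lemma}
\label{ess}
There is a countable family $\mathcal{H}$ of continuous functions from $G_\delta$ subsets of $\mathcal{P}(\Omega)$ to $Z$ with the following property. Put
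$$\ess(M)=\{h(M):\ h\in\mathcal{H},\ M\in\dom h\}.$$
If $k<\omega$ and a $k$-condition $p$ is an $r$-root of $M$, then $p\rest\ess(M)$ is a $2r$-root of $M$.
\end{lemma}

\begin{proof}
Consider $k<\omega$, values $v_1,\ldots,v_m\in2^k$, pairwise disjoint closures $C_1,\ldots,C_m$ of members of $\mathcal{B}$, and an index $i$. Let $K$ be the set of all pairs $(M,a_i)$ such that $(a_1,\ldots,a_m)\in C_1\times\ldots\times C_m$ and $\{(a_j,v_j):\ j\leq m\}$ misses $M$. It is compact. Put $h(M)=a$ if the section $K_M$ equals $\{a\}$. By compactness, $h$ has a $G_\delta$ domain and is continuous. Let $\mathcal{H}$ consist of all these functions.

Fix $M$, $k$ and $r$. Call a $k$-condition \emph{minimal} if it is an inclusion-minimal $r$-root of $M$. There are only finitely many minimal conditions. Otherwise, as $2^k$ is finite, the $\Delta$-system lemma would give infinitely many of them which properly extend one condition $p'$ and have pairwise disjoint domains outside $\dom p'$. Each finite $T\subset Z\setminus\dom p'$ is disjoint from one of these domains. So $p'$ would be an $r$-root, contrary to minimality. Let $T^*$ be the finite union of the domains of the minimal conditions.

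Let $p$ be minimal. Choose $q=\{(a_j,v_j):\ j\leq m\}\supset p$ of size at most $r$ which misses $M$ and satisfies $T^*\cap\dom q=\dom p$. Choose disjoint closures $C_j$ of basic neighbourhoods of the points $a_j$ so that $C_j\cap T^*\subset\{a_j\}$. Suppose that $q'=\{(a'_j,v_j):\ j\leq m\}$ misses $M$, where $a'_j\in C_j$. Then $q'$ is an $r$-root, so it extends a minimal $p'$. Since $\dom p'\subset T^*$, we get $p'\subset p$, and hence $p'=p$. Thus $a'_i=a_i$ whenever $a_i\in\dom p$. This shows that $\dom p\subset\ess(M)$.

Every $r$-root extends a minimal one, so Lemma \ref{roots}(1) finishes the proof.
\end{proof}

\subsection{Borel complexity}

\begin{proposition}
\label{borel}
Let $D\subset2^\omega\times Z$.
\begin{enumerate}
\item If $f$ and $D$ are Borel, then $\{(x,M):\ M\in\K(D_x)\}$ is Borel.
\item If $\alpha\geq2$, $f$ is $\Sigma^0_{\alpha+1}$-measurable and $D\in\Sigma^0_{\alpha+2}$, then $\{(x,M):\ M\in\I(D_x)\}$ and $\{(x,M):\ M\in\LL(D_x)\}$ are $\Sigma^0_{\alpha+2}$.
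\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Part (1): }Consider the quadruples $(x,M,r,F)$ such that $F\subset D_x$ is finite and $f\rest F$ is an inclusion-minimal $r$-root of $M$. They form a Borel set, by Lemma \ref{roots}. For fixed $(x,M,r)$ there are finitely many such $F$. This is the $\Delta$-system argument from Lemma \ref{ess}, which applies because all these conditions are restrictions of one function. By the Lusin--Novikov theorem, the projection onto the first two coordinates is Borel.

{\bf Part (2): }By Lemma \ref{ess}, in the definition of $\I(D_x)$ we may require that $F\subset\ess(M)$. So $M\in\I(D_x)$ if and only if there are $r\in\omega$ and $h_1,\ldots,h_m\in\mathcal{H}$ such that:
\begin{itemize}
\item the points $h_i(M)$ are defined, distinct, and belong to $D_x$;
\item for all $k$ and $v_1,\ldots,v_m\in2^k$, if $f_k(h_i(M))=v_i$ for each $i$, then the condition $\{(h_i(M),v_i):\ i\leq m\}$ is an $r$-root of $M$.
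\end{itemize}
The first requirement is $\Sigma^0_{\alpha+2}$. The second one is $\Pi^0_{\alpha+1}$, because $\alpha+1\geq3$. For $\LL(D_x)$ we add one existential quantifier over $\omega$.
\end{proof}

\subsection{Limits of continuous functions}

\begin{proposition}
\label{upper}
Let $\alpha\geq2$ and let $f$ be $\Sigma^0_{\alpha+1}$-measurable. Then $(\I(D),\J_\Omega)(C(X))\subset B_\alpha(X)$ for every $D\subset Z$ and every Polish space $X$.
\end{proposition}

\begin{proof}
Let $\mathcal{S}_k$ consist of all $M\subset\Omega_k$ for which there is a finite $F\subset\ess(M)$ such that no extension of $f_k\rest F$ misses $\Omega_k\setminus M$. By (\ref{ksigma}) and the form of $\ess(M)$, this is a $\Sigma^0_{\alpha+1}$ set. If $M\subset\Omega_k$ is in $\I(D)$, then $M\in\mathcal{S}_k$ by Lemmas \ref{ess} and \ref{roots}(3). If $\Omega_k\setminus M\in\I(D)$, then by Lemma \ref{roots}(1) every finite restriction of $f_k$ extends to a root of $\Omega_k\setminus M$, so $M\notin\mathcal{S}_k$.

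Assume first that $X=\omega^\omega$. Let $(g_d)$ and $(\varepsilon_d)$ witness $g\in(\I(D),\J_\Omega)(C(X))$. Fix $c\in\R$ and $\delta>0$, and take $k$ with $\varepsilon_d<\delta$ for all $d\in\Omega_k$. Choose clopen sets $O_d$ with
$$\{g_d\geq c-\delta\}\subset O_d\subset\{g_d>c-2\delta\}.$$
The map $M(y)=\{d\in\Omega_k:\ y\in O_d\}$ is continuous. If $g(y)\leq c-3\delta$, then $M(y)\subset W(y)$. If $g(y)\geq c$, then $\Omega_k\setminus M(y)\subset W(y)$. So the preimage of $\mathcal{S}_k$ lies between $\{g\leq c-3\delta\}$ and $\{g<c\}$. Hence $\{g<c\}\in\Sigma^0_{\alpha+1}$. The same applies to $-g$, so $g\in B_\alpha(X)$.

For a general non-empty $X$ take a continuous open surjection $\pi\colon\omega^\omega\to X$ (see \cite[7.14]{Ke}), apply the above to $g\circ\pi$ and use Fact \ref{cat}.
\end{proof}

Now we show that each limit uses only finitely many values of $f$ at a point. It is essential that the precision $u(n)$ below is the same for all points of $Y$.

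\begin{proposition}
\label{calls}
Suppose that $g\colon2^\omega\to2^\omega$ belongs to $(\LL(D),\LL(D))(C(2^\omega))$. Then $2^\omega$ is a countable union of sets $Y$ with the following property. There are continuous maps $a_1,\ldots,a_r\colon Y\to D$, a function $u\colon\omega\to\omega\setminus\{0\}$ and sets $R(n,b,\bar v)\in\Sigma^0_2(Y)$, for $n\in\omega$, $b\in2$ and $\bar v\in(2^{u(n)})^r$, such that
\begin{equation}
\label{table}
g(y)(n)=b\ \Longleftrightarrow\ y\in R\left(n,b,(f_{u(n)}(a_i(y)))_{i\leq r}\right)
\end{equation}
for all $y\in Y$, $n\in\omega$ and $b\in2$. If $g\in(\K(D),\J_\Omega)(C(2^\omega))$, then the sets $R(n,b,\bar v)$ can be chosen open in $Y$.
\end{proposition}

\begin{proof}
Let $(g_d)$ and $(\varepsilon_d)$ be the witnessing sequences. By separating two disjoint closed subsets of $2^\omega$, find continuous $\beta_{n,d}\colon2^\omega\to2$ such that $\beta_{n,d}(y)=v(n)$ whenever $v\in2^\omega$ and $|g_d(y)-v|\leq3^{-n-2}$. Put
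$$M_{n,b}(y)=\{d\in\Omega:\ \beta_{n,d}(y)\neq b\},\qquad N_n=\{d\in\Omega:\ \varepsilon_d\geq3^{-n-2}\}.$$
The maps $M_{n,b}$ are continuous, $M_{n,0}(y)\cup M_{n,1}(y)=\Omega$, and
\begin{equation}
\label{err}
M_{n,g(y)(n)}(y)\subset W(y)\cup N_n.
\end{equation}
Choose finite sets $F(y),F_n\subset D$ and numbers $k(y),k_n\geq1$ such that $f_k\rest F(y)$ is a root of $W(y)$ for $k\geq k(y)$, and $f_k\rest F_n$ is a root of $N_n$ for $k\geq k_n$. Let
$$F'(y)=F(y)\cap\bigcup_{n,b}\ess(M_{n,b}(y)).$$
There are countably many maps $h\circ M_{n,b}$ with $h\in\mathcal{H}$. So we can split $2^\omega$ into countably many sets $Y$, on each of which $k(y)$ has a constant value $k^*$ and $F'(y)$ is listed without repetitions by continuous maps $a_1,\ldots,a_r\colon Y\to D$.

Fix such a set $Y$ and put $u(n)=\max\{k^*,k_n\}$. By (\ref{err}) and Lemma \ref{roots}, $f_{u(n)}\rest(F(y)\cup F_n)$ is a root of $M_{n,g(y)(n)}(y)$. By Lemmas \ref{ess} and \ref{roots}(1), so is $f_{u(n)}\rest(F'(y)\cup F_n)$.

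Let $R(n,b,\bar v)$ be the set of all $y\in Y$ such that $M_{n,b}(y)$ is missed by some $u(n)$-condition which contains $f_{u(n)}\rest F_n$ and all the pairs $(a_i(y),v_i)$. By (\ref{ksigma}), this set is $F_\sigma$ in $Y$. The implication from left to right in (\ref{table}) follows from the definition of a root. The opposite one follows from Lemma \ref{roots}(3).

Suppose now that the sequences witness $g\in(\K(D),\J_\Omega)(C(2^\omega))$. Then we take $F_n=\emptyset$ and $k_n$ such that $N_n\cap\Omega_k=\emptyset$ for $k\geq k_n$. We also choose $F(y)$ so that $f\rest F(y)$ is a root of $W(y)$, and fix an $\omega$-condition $q(y)\supset f\rest F(y)$ missing $W(y)$. After a further countable splitting of $Y$, there are fixed disjoint compact sets $C_1,\ldots,C_m$ such that $\dom q(y)$ consists of one point from each of them, and $a_i(y)\in C_i$ for $i\leq r$.

Define $R'(n,b,\bar v)$ in the same way as $R(n,b,\bar v)$, but allow only conditions whose domain consists of one point from each $C_j$. By compactness, $R'(n,b,\bar v)$ is closed in $Y$. These smaller sets still satisfy (\ref{table}), because by (\ref{err}) the truncation of $q(y)$ to length $u(n)$ misses $M_{n,g(y)(n)}(y)$. Hence the open sets $Y\setminus R'(n,1-b,\bar v)$ satisfy (\ref{table}) as well.
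\end{proof}

\section{Ideal equal Baire classes}
\label{final}

Fix $1\leq\alpha<\omega_1$. We apply the previous section to a universal version of the function $\rho$.

\subsection{The ideals}

We regard Polish spaces as subspaces of $[0,1]^\omega$. Let $P=2^\omega\times[0,1]^\omega$. Using a universal set, choose $U^b_{t,n}\in\Sigma^0_\alpha(P)$, for $b\in2$ and $t,n\in\omega$, such that every family of $\Sigma^0_\alpha$ subsets of $[0,1]^\omega$ indexed in the same way is the family of their sections at a single $c\in2^\omega$.

For $s\in P$ put $\Lambda(s)=\{(t,n):\ s\in U^1_{t,n}\}$. Let $P_0$ be the set of those $s$ which, for every $(t,n)$, lie in exactly one of $U^0_{t,n}$ and $U^1_{t,n}$. Then $P_0\in\Pi^0_{\alpha+1}$ and $\Lambda\rest P_0$ is $\Sigma^0_\alpha$-measurable. Define
$$Z=2^\omega\times2^\omega\times P,\qquad f(z,w,s)=\rho(\Lambda(s)).$$
Each set $\{a:\ f(a)(n)=1\}$ is $\Sigma^0_\alpha$, so $f$ is $\Sigma^0_{\alpha+1}$-measurable. Let $\mathcal{B}$ consist of finite unions of sets $O\times V$, where $O\subset2^\omega\times2^\omega$ is clopen and $V$ comes from a fixed countable base of $P$. For $G\subset2^\omega\times2^\omega$ let $A_G$ be its projection onto the first coordinate, and let
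$$D_G=\{(z,w,s)\in Z:\ (z,w)\in G,\ s\in P_0,\ \Lambda(s)\in\E_z\}.$$

\begin{fact}
\label{univ}
Let $X$ be Polish, $X'\subset X$ and $z\in A_G$. If $x\colon X'\to\E_z$ is $\Sigma^0_\alpha$-measurable, then there is a continuous $\theta\colon X\to Z$ with $\theta[X']\subset D_G$ and $f\circ\theta=\rho\circ x$ on $X'$.
\end{fact}

\begin{proof}
The sets $\{y\in X':\ (t,n)\in x(y)\}$ and their complements in $X'$ are traces of $\Sigma^0_\alpha$ subsets of $[0,1]^\omega$. So there is $c$ with $(c,y)\in P_0$ and $\Lambda(c,y)=x(y)$ for all $y\in X'$. Take $w$ with $(z,w)\in G$ and put $\theta(y)=(z,w,(c,y))$.
\end{proof}

Define
$$(\I_G,\J)=\begin{cases}
\left(\K(D_G)\oplus(\emptyset\otimes\fin),\ \J_\Omega\oplus(\fin\otimes\emptyset)\right)&\text{if }\alpha=1,\\
\left(\I(D_G),\ \J_\Omega\right)&\text{if }\alpha\geq2.
\end{cases}$$
These pairs are non-orthogonal, and a bijection independent of $G$ identifies $\J$ with $\fin\otimes\emptyset$. We write
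$$\mathcal{E}_G(X)=(\I_G,\J)(C(X)),\qquad\mathcal{E}^+_G(X)=(\LL(D_G),\LL(D_G))(C(X)).$$
By Lemma \ref{easy}, $\mathcal{E}_G(X)\subset\mathcal{E}^+_G(X)$. By the same lemma and (\ref{B1}),
\begin{equation}
\label{one}
\mathcal{E}_G(X)=(\K(D_G),\J_\Omega)(C(X))\cap B_1(X)\qquad\text{if }\alpha=1.
\end{equation}

\begin{proposition}
\label{between}
If $G\neq\emptyset$ and $X$ is Polish, then $B^e_\alpha(X)\subset\mathcal{E}_G(X)\subset B_\alpha(X)$.
\end{proposition}

\begin{proof}
For $\alpha=1$ use (\ref{one}) and Lemma \ref{easy}(1). Let $\alpha\geq2$. The second inclusion is Proposition \ref{upper}.

Take $g\in B^e_\alpha(X)$. It is an equal limit of $\Sigma^0_\alpha$-measurable functions $g_m$, with some control sequence $\delta_m\to0$. The $\Pi^0_\alpha$ sets
$$\{y:\ \forall_{m,m'\geq l}\ |g_m(y)-g_{m'}(y)|\leq\delta_m+\delta_{m'}\},\qquad l\in\omega,$$
cover $X$, and the convergence is uniform on each of them. Therefore $X=\bigcup_iX_i$, where $X_i\in\Pi^0_\alpha$ and $g\rest X_i$ is $\Sigma^0_\alpha$-measurable with values in some interval $[c_i,c_i+1]$.

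Let $\varphi(v)=\frac13\sum_nv(n)(2/3)^n$ for $v\in2^\omega$. Every $\Sigma^0_\alpha$-measurable $h\colon X_i\to[0,1]$ equals $\varphi\circ b$ for some $\Sigma^0_\alpha$-measurable $b\colon X_i\to2^\omega$. Indeed, the reduction property of $\Sigma^0_\alpha$ gives a $\Delta^0_\alpha$ partition of $X_i$ into a subset of $\{h<2/3\}$ and a subset of $\{h>1/3\}$. Let $b(y)(0)$ be $0$ on the first part and $1$ on the second, and repeat the step with $(3h(y)-b(y)(0))/2$. So we can write $g\rest X_i=c_i+\varphi\circ b_i$.

Write also $X\setminus X_i$ as a disjoint union of $\Delta^0_\alpha$ sets $S_{i,t}$, $t\in\omega$. The maps
$$X_i\ni y\mapsto\{(n,n):\ b_i(y)(n)=1\},\qquad X\ni y\mapsto\{(t,0):\ y\in S_{i,t}\}$$
are $\Sigma^0_\alpha$-measurable and take values in every $\E_z$. By Fact \ref{univ}, there are continuous $\theta_i\colon X\to Z$ and $\eta_i\colon X\to D_G$ such that $\theta_i[X_i]\subset D_G$, $f\circ\theta_i=b_i$ on $X_i$, and $f(\eta_i(y))(0)=0$ exactly when $y\in X_i$.

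Fix a bijection $\ell\colon\Omega\to\omega$. For $d\in\Omega_k$ and $b\in2$ let $d^b=\bigcup\{d_v:\ v(0)=b\}$. The finitely many sets
$$O_{i,v}=\theta_i^{-1}[d_v]\cap\eta_i^{-1}[d^0]\cap\bigcap_{j<i}\eta_j^{-1}[d^1],\qquad i\leq\ell(d),\ v\in2^k,$$
have pairwise disjoint closures. Choose $\tilde g_d\in C(X)$ equal to $c_i+\varphi(v^\frown0^\omega)$ on each $O_{i,v}$, and put $\varepsilon_d=2(2/3)^k$.

Given $y\in X$, let $i$ be least with $y\in X_i$. If $\ell(d)\geq i$ and $d$ is correct at the points $\theta_i(y),\eta_0(y),\ldots,\eta_i(y)\in D_G$, then $|\tilde g_d(y)-g(y)|<\varepsilon_d$. The remaining indices form a member of $\K(D_G)\subset\I_G$. Hence $g\in\mathcal{E}_G(X)$.
\end{proof}

\subsection{Inclusions between the classes}

\begin{proposition}
\label{incl}
Let $\psi\colon2^\omega\to2^\omega$ be a continuous injection such that $(z,w)\in G$ implies $(z,\psi(w))\in G'$. Then $\mathcal{E}_G(X)\subset\mathcal{E}_{G'}(X)$ and $\mathcal{E}^+_G(X)\subset\mathcal{E}^+_{G'}(X)$ for every Polish space $X$.
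\end{proposition}

\begin{proof}
The map $\theta(z,w,s)=(z,\psi(w),s)$ is a continuous injection with $f\circ\theta=f$ and $\theta[D_G]\subset D_{G'}$. The base $\mathcal{B}$ is closed under preimages by $\theta$. So $\Theta(d)=(\theta^{-1}[d_v])_v$ maps each $\Omega_k$ into itself.

If a condition $q$ misses $M$, then $q\circ\theta^{-1}$ misses $\Theta^{-1}[M]$. Since $\theta$ is injective, it follows that if $p$ is an $r$-root of $M$, then $p\circ\theta^{-1}$ is an $r$-root of $\Theta^{-1}[M]$. Thus preimages under $\Theta$ of members of $\K(D_G)$, $\I(D_G)$, $\LL(D_G)$ and $\J_\Omega$ belong to $\K(D_{G'})$, $\I(D_{G'})$, $\LL(D_{G'})$ and $\J_\Omega$, respectively. Apply Lemma \ref{easy}(1), together with (\ref{one}) if $\alpha=1$.
\end{proof}

\begin{proposition}
\label{test}
Let $X$ be an uncountable Polish space. There are functions $g_z\colon X\to\R$, $z\in2^\omega$, such that for every $G\subset2^\omega\times2^\omega$ we have
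$$g_z\in\mathcal{E}_G(X)\ \Longleftrightarrow\ z\in A_G.$$
If $\alpha\geq2$, then the same holds with $\mathcal{E}^+_G(X)$ in place of $\mathcal{E}_G(X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{easy}(3), we may assume that $X=2^\omega$. Take $\Phi$ from Lemma \ref{inv} and identify its range with $\mathcal{P}(\omega^2)$. Let $\kappa_z$ be a continuous retraction of $\mathcal{P}(\omega^2)$ onto $\E_z$, and put
$$g_z=\rho\circ\kappa_z\circ\Phi\in B_\alpha(2^\omega).$$
If $z\in A_G$, then $g_z\in(\K(D_G),\J_\Omega)(C(2^\omega))$ by Fact \ref{univ} and Lemma \ref{call}. Hence $g_z\in\mathcal{E}_G(2^\omega)$.

Let $z\notin A_G$. Suppose that either $\alpha=1$ and $g_z\in\mathcal{E}_G(2^\omega)$, or $\alpha\geq2$ and $g_z\in\mathcal{E}^+_G(2^\omega)$. In both cases Proposition \ref{calls} gives a countable cover of $2^\omega$ by sets $Y$, with maps $a_i$, a function $u$, and sets $R(n,b,\bar v)\in\Sigma^0_\alpha(Y)$.

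Write $a_i(y)=(z_i(y),w_i(y),s_i(y))$ and $x_i=\Lambda\circ s_i$. Then $x_i\colon Y\to\E$ is $\Sigma^0_\alpha$-measurable, $f\circ a_i=\rho\circ x_i$, and $x_i(y)\in\E_{z_i(y)}$. Since $z_i(y)\in A_G$, we have $z_i(y)\neq z$. So, after a further countable splitting of $Y$, there are $j_i\notin J_z$ such that $x_i(y)$ avoids $\gamma_{j_i}$ for all $y\in Y$.

Consider, for all pieces $Y$, the sets $R(n,b,\bar v)$ and the preimages of clopen sets under the maps $x_i$. There are countably many of them, and each is the trace on its piece of a $\Sigma^0_\alpha$ subset of $2^\omega$. Apply Lemma \ref{inv} to these subsets to get $\iota$.

The sets $Y'=\E_z\cap\iota^{-1}[Y]$ cover $\E_z$. On $Y'$ the maps $x_i\circ\iota$ are continuous, and $g_z\circ\iota=\rho$. Given $y\in Y'$ and $n\in\omega$, put
$$b=\rho(y)(n),\qquad\bar v=\left(\rho(x_i(\iota(y)))\rest u(n)\right)_{i\leq r},\qquad V=Y'\cap\iota^{-1}[R(n,b,\bar v)].$$
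The set $V$ is open in $Y'$. By (\ref{table}), it contains $y$, and each $y'\in V$ which gives the same tuple $\bar v$ satisfies $\rho(y')(n)=b$. So every $Y'$ is $z$-tame, which contradicts Proposition \ref{tame}.
\end{proof}

\subsection{Definable ideals}

It remains to put the pieces together. In the proof below we make the witnesses for a quasi-order composable, an idea which comes from Louveau and Rosendal (see \cite{LRo}).

\begin{theorem}
\label{main}
Let $1\leq\alpha<\omega_1$, let $\J=\fin\otimes\emptyset$ and let $\preceq$ be a quasi-order on $2^\omega$. There are ideals $\I_x$ on $\omega^2$, $x\in2^\omega$, none of them orthogonal to $\J$, such that for every uncountable Polish space $X$ and all $x,x'\in2^\omega$:
\begin{enumerate}
\item $B^e_\alpha(X)\subsetneq(\I_x,\J)(C(X))\subsetneq B_\alpha(X)$;
\item $(\I_x,\J)(C(X))\subset(\I_{x'},\J)(C(X))$ if and only if $x\preceq x'$.
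\end{enumerate}
Moreover, if $\preceq$ is analytic, then $\{(x,M):\ M\in\I_x\}$ is Borel, and for $\alpha\geq2$ it is $\Sigma^0_{\alpha+2}$.
\end{theorem}

\begin{proof}
Choose $Q\subset(2^\omega)^3$ such that $x\preceq x'$ if and only if $(x,x',e)\in Q$ for some $e$. If $\preceq$ is analytic, take $Q$ to be $G_\delta$. Identify each $w\in2^\omega$ with a sequence $(x_n,e_n)_{n\in\omega}\in(2^\omega\times2^\omega)^\omega$ and put
$$G_x=\{(z,w):\ x_0=x\ \wedge\ \forall_n\ (x_{n+1},x_n,e_n)\in Q\ \wedge\ \exists_n\ z=0^\frown x_n\}.$$
By reflexivity and transitivity, $A_{G_x}=\{0^\frown y:\ y\preceq x\}$. Let $\I_x=\I_{G_x}$.

{\bf Part (1): }The inclusions follow from Proposition \ref{between}. By Proposition \ref{test}, each $g_z$ belongs to $\mathcal{E}_G(X)$ for some non-empty $G$ and fails to belong to it for another one. Hence $g_z\in B_\alpha(X)\setminus B^e_\alpha(X)$. Now $g_{0^\frown x}$ and $g_{1^\frown x}$ show that the two inclusions are strict.

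{\bf Part (2): }If $(x,x',e)\in Q$, then Proposition \ref{incl} applies to $G_x$, $G_{x'}$ and $\psi(w)=(x',e)^\frown w$. Conversely, if the inclusion holds, then $g_{0^\frown x}\in\mathcal{E}_{G_{x'}}(X)$, so $x\preceq x'$ by Proposition \ref{test}.

Finally, if $Q$ is $G_\delta$, then $\{(x,z,w):\ (z,w)\in G_x\}$ is $\Delta^0_3$. So $\{(x,a):\ a\in D_{G_x}\}$ is Borel, and it is $\Pi^0_{\alpha+1}$ for $\alpha\geq2$. Apply Proposition \ref{borel}.
\end{proof}

\begin{theorem}
\label{single}
Let $\preceq$ be an analytic quasi-order on $2^\omega$. There are proper ideals $\LL_x$ on $\omega$, $x\in2^\omega$, such that $\{(x,M):\ M\in\LL_x\}$ is $\Sigma^0_4$ and, for every uncountable Polish space $X$,
$$(\LL_x,\LL_x)(C(X))\subset(\LL_{x'},\LL_{x'})(C(X))\ \Longleftrightarrow\ x\preceq x'.$$
\end{theorem}

\begin{proof}
Take $\alpha=2$ and $\LL_x=\LL(D_{G_x})$, with $G_x$ as above. The last two paragraphs of the previous proof apply with $\mathcal{E}^+$ in place of $\mathcal{E}$.
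\end{proof}

\begin{corollary}
\label{cor}
Let $X$ be an uncountable Polish space, and consider the families $(\I,\J)(C(X))$ for non-orthogonal $\I$ and $\J$.
\begin{enumerate}
\item For $\I\in\Pi^0_4$ there are exactly two such families, namely $B^e_1(X)$ and $B_1(X)$.
\item For $\I\in\Sigma^0_4$ and $\J=\fin\otimes\emptyset$ there are continuum many pairwise incomparable ones, none of which is a Baire class or an equal Baire class.
\item For $\J=\fin\otimes\emptyset$ there is a $\Sigma^0_4$ family of ideals $(\I_x)_{x\in2^\omega}$ such that the relation $(\I_x,\J)(C(X))=(\I_{x'},\J)(C(X))$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group. In particular, it is not classifiable by countable structures.
\item For arbitrary $\I$ there are $2^{\mathfrak{c}}$ such families between $B^e_\alpha(X)$ and $B_\alpha(X)$, for each $1\leq\alpha<\omega_1$.
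\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Proposition \ref{two} and (\ref{B1}). For (2), apply Theorem \ref{main} to $\alpha=2$ and the equality relation. For (3), apply it to $\alpha=2$ and the relation $E_1$ of eventual equality of sequences of reals. By a theorem of Kechris and Louveau (see \cite{KL}), $E_1$ is not Borel reducible to any such orbit equivalence relation. For (4), use Propositions \ref{between} and \ref{test} with $G=A\times2^\omega$, where $\emptyset\neq A\subset2^\omega$.
\end{proof}

\begin{remark}
For Borel $\I$ the c-types of \cite{KS} can be described as follows. The pair $(\I,\J)$ is of the third c-type if the ideal generated by $\I$ and some member of $\J$ contains an isomorphic copy of $\fin\otimes\fin$. It is of the second c-type if this can be achieved with countably many members of $\J$, but not with one. Otherwise it is of the first c-type.

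By \cite[Propositions 5.6 and 5.10]{KS}, the first c-type gives $B^e_1(X)$ and the second one gives a subfamily of $B_1(X)$. So the Borel pairs from Theorem \ref{main} are of the third c-type for $\alpha\geq2$. For $\alpha=1$ they are not of the first c-type. They are not of the third one either, because the ideal generated by $\I_x$ and a member of $\J$ restricts to $\fin$ on some infinite set. Hence they are of the second c-type.
\end{remark}

\begin{remark}
The last conclusion contradicts \cite[Theorem 5.12(2)]{KS}. The proofs of parts (2) and (3) of that theorem rely on the inclusion
$$B^e_2(X)\subset(\fin\otimes\fin,\fin)(C(X)),$$
a case of \cite[Lemma 5.7]{KS}, which is attributed there to \cite{FSz}. With the definitions of \cite{KS} this inclusion is false. If $g$ belongs to the right-hand side, then the countably many sets
$$\{y:\ \forall_{m\geq l}\ |g_{(k,m)}(y)-g(y)|<\varepsilon_{(k,m)}\}$$
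cover $X$, and $g$ is continuous on each of them. On the other hand, a subset of $\E_z$ on which $\rho$ is continuous is $z$-tame. So, by Proposition \ref{tame}, the function $\rho\in B_1(\E_z)\subset B^e_2(\E_z)$ has no such decomposition. The two propositions of \cite{KS} used in the previous remark do not depend on this lemma.
\end{remark}

Our construction uses the infinite sets $\Omega_k\in\J$, so it does not cover the convergence studied in \cite{FSz}.

\begin{problem}
Can the families $(\I,\fin)(C(2^\omega))$, for Borel ideals $\I$, be classified by countable ordinals?
\end{problem}

\end{document}
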